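\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\CC}{\mathbf C}
\newcommand{\OO}{\mathbf O}
\newcommand{\UU}{\mathbf U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[A short proof of local rigidity on non commutative $L_p$-spaces]
{A short proof of local rigidity for actions of Kazhdan groups on non commutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an action of a discrete Kazhdan group $\Ga$ by linear isometries on $L_p(\N)$, where $\N$ is a finite factor with Property (T) and $1\le p<\infty$, $p\ne2$. Bekka proved that this action is locally rigid when the two actions by automorphisms of $\N$ attached to it are ergodic. We give a short proof, which applies Property (T) of $\Ga$ to a single unitary representation on $L_2(\N)\otimes L_2(\N)$. A nearby action is conjugate to the given one by $x\mapsto axb$, where $a\otimes b$ is the elementary unit tensor nearest to an invariant vector. The proof gives linear estimates, and it extends to the case of finite dimensional fixed point algebras.
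\end{abstract}
\maketitle

\section{Introduction}

A homomorphism $\pi$ from a discrete group $\Ga$ to a topological group $G$ is called \emph{locally rigid} when its conjugates under $G$ form an open subset of $\Hom(\Ga,G)$, for the topology of pointwise convergence. Since $G$ acts on $\Hom(\Ga,G)$ by homeomorphisms, it is enough that these conjugates fill a neighbourhood of $\pi$.

Kazhdan's Property (T) is a standard source of local rigidity. Examples include finite dimensional unitary representations \cite{Rapinchuk} and isometric actions on compact Riemannian manifolds \cite{FM}. After the study of Property (T) on $L_p$-spaces in \cite{BFGM} and \cite{Olivier}, Bekka \cite{Bekka} obtained a local rigidity theorem for actions on non commutative $L_p$-spaces. Our purpose is to give a simpler proof of his theorem.

Let $\N$ be a finite factor, with normalized trace $\tau$ and unitary group $\UU(\N)$. For $1\le p<\infty$, completing $\N$ in the norm $\|x\|_p=\tau(|x|^p)^{1/p}$ gives the space $L_p(\N)$. Its group $\OO(L_p(\N))$ of surjective linear isometries carries the strong operator topology. When $p\neq2$, a theorem of Yeadon (Theorem~\ref{Yeadon} below) shows that, for $U\in\OO(L_p(\N))$, the formulas
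$$
U^l(x)=U(1)^*U(x),\qquad U^r(x)=U(x)U(1)^*
$$
define either two automorphisms or two anti-automorphisms of $\N$. The isometries of the first kind form a subgroup $\OO^+(L_p(\N))$ of index $1$ or $2$. A homomorphism $\pi:\Ga\to\OO(L_p(\N))$ therefore yields two actions
$$
\pi^l(g)=\pi(g)^l\qquad\text{and}\qquad \pi^r(g)=\pi(g)^r
$$
of $\Ga^+=\pi^{-1}(\OO^+(L_p(\N)))$ on $\N$. An action, or a group of automorphisms, is \emph{ergodic} if it fixes only the scalars in $\N$.

The result to be proved is Theorem~1.1 of \cite{Bekka}.

\begin{theorem}\label{Theo1}
Suppose that the discrete group $\Ga$ and the finite factor $\N$ have Property (T), and let $1\le p<\infty$, $p\neq2$. Every homomorphism $\pi:\Ga\to\OO(L_p(\N))$ for which the actions $\pi^l$ and $\pi^r$ of $\Ga^+$ are ergodic is locally rigid.
\end{theorem}

As in \cite{Bekka}, the neighbourhood of $\pi$ will be explicit and the conjugating isometry close to the identity (see Remark~\ref{Rem-Quant}).

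If $\Ga$ is a Kazhdan group whose non-trivial conjugacy classes are infinite (an ICC group), its left regular representation $\la$ generates a finite factor $\N(\Ga)$ with Property (T), by \cite{CoJo}. The fixed points of $\Ad\la(\Ga)$ are central, so one recovers the following consequence, also from \cite{Bekka}.

\begin{corollary}
For an ICC Kazhdan group $\Ga$ and $1\le p<\infty$, $p\ne2$, the homomorphism $\Ad\circ\la:\Ga\to\OO(L_p(\N(\Ga)))$ is locally rigid.
\end{corollary}

The proof in \cite{Bekka}, the only earlier one we know of, passes to $L_2(\N)$ through the uniform continuity of the non commutative Mazur maps. It then solves a projective cocycle equation, using a theorem on projective representations from \cite{NPS}, and next an ordinary cocycle equation. A separate argument extends the conjugacy from $\Ga^+$ to $\Ga$.

We find the conjugating isometry all at once. An isometry conjugates $\pi$ to $\rho$ exactly when it is fixed under the action
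$$
T\longmapsto\rho(g)\,T\,\pi(g)^{-1}
$$
of $\Ga$. For $\rho$ near $\pi$, this action preserves the set of maps $x\mapsto axb$ with $a,b\in\UU(\N)$. Such a map determines $a$ and $b$ only up to scalars, but it determines $a\otimes b$ exactly. The action thus becomes an ordinary unitary representation of the whole group $\Ga$ on $L_2(\N)\otimes L_2(\N)$, in which the elements outside $\Ga^+$ interchange the two factors. Property (T) gives an invariant vector, and the elementary unit tensor nearest to it is the required fixed point. No projective representations and no extension from $\Ga^+$ to $\Ga$ are needed, and H\"older's inequality replaces the Mazur maps.

We quote only Yeadon's theorem, on which the statement of Theorem~\ref{Theo1} already depends, and the standard forms of Property (T). The auxiliary arguments are proved in full, but they have known sources. Proposition~\ref{Pro-Open} is Connes' argument that inner automorphisms form an open subgroup (\cite{Connes}, \cite{CoJo}), which is also used in \cite{Bekka}. Using ergodicity to turn an invariant vector into a unitary goes back at least to Kawahigashi \cite[Theorem~7]{Kawa}. Lemma~\ref{Lem-Nearest} is a form of Schmidt's approximation theorem \cite{Schmidt}. The closest precedent for our use of it is the proof of \cite[Lemma~1.1]{NPS}, where a rank one projection is extracted from an invariant Hilbert--Schmidt operator. The general pattern of linearizing, averaging and projecting back is familiar for compact transformation groups; compare \cite{Palais}. Our contribution is the representation which reduces the whole theorem to one such step.

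Section~\ref{S:Prelim} contains the auxiliary facts and Section~\ref{S:Proof} the proof of Theorem~\ref{Theo1}. In Section~\ref{S:Comments}, which is not needed for that proof, we weaken the ergodicity assumption.

\section{Preliminaries}\label{S:Prelim}

From now on, $\N$ is a finite factor and $G=\OO(L_p(\N))$, with $1\le p<\infty$ and $p\ne2$. Elements of $L_2(\N)$ are regarded as closed operators affiliated with $\N$. Automorphisms and anti-automorphisms are linear and $*$-preserving. They preserve $\tau$, and hence extend to unitary operators on $L_2(\N)$. In the Hilbert space $\HH=L_2(\N)\otimes L_2(\N)$, we consider the set of elementary unit tensors
$$
\Sigma=\{x\otimes y\ :\ x,y\in L_2(\N),\ \|x\|_2=\|y\|_2=1\}.
$$

\subsection{Isometries and two-sided multiplications}

Here is the case of \cite[Theorem~2]{Yeadon} where the isometry is surjective and the algebra is a finite factor. (A Jordan $*$-automorphism of a factor is multiplicative or anti-multiplicative, by \cite[Theorem~10]{Kadison}.)

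\begin{theorem}[\cite{Yeadon}]\label{Yeadon}
Each $U\in G$ is given on $\N$ by $U(x)=u\theta(x)$, where $u\in\UU(\N)$ and $\theta$ is an automorphism or an anti-automorphism of $\N$.
\end{theorem}

Thus $U^l=\theta$ and $U^r=\Ad(u)\theta$, and $U$ preserves the norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ on $\N$. Since $\|y\|_2^2\le\|y\|_\infty\|y\|_1\le\|y\|_\infty\|y\|_p$ for $y\in\N$, we have
\begin{equation}\label{E:Holder}
\|U(x)-V(x)\|_2^2\le 2\|x\|_\infty\|U(x)-V(x)\|_p\qquad(U,V\in G,\ x\in\N).
\end{equation}

For $a,b\in\UU(\N)$, put $M_{a,b}(x)=axb$. These isometries form a subgroup $K$ of $G$. Substituting $U^{-1}(x)=\theta^{-1}(u^*x)$ gives
\begin{equation}\label{E:Conj}
UM_{a,b}U^{-1}=
\begin{cases}
M_{U^r(a),\,U^l(b)}&\text{if } U\in\OO^+(L_p(\N)),\\
M_{U^r(b),\,U^l(a)}&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $K$ is normal in $G$.

If $M_{a,b}=M_{c,d}$, then $c^*ax=xdb^*$ for all $x\in\N$, so $c^*a=db^*$ is central and hence scalar. Thus $M_{a,b}=M_{c,d}$ if and only if $(a,b)=(zc,\bar zd)$ for a scalar $z$ of modulus $1$, that is, if and only if $a\otimes b=c\otimes d$. We obtain a well defined injection
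$$
j:K\to\Sigma,\qquad j(M_{a,b})=a\otimes b.
$$
As $\UU(\N)$ spans $\N$, the set $j(K)$ spans a dense subspace of $\HH$.

\subsection{Elementary tensors and unitaries}

The first lemma will take us from $\HH$ to $\Sigma$, and the second from $\Sigma$ to $j(K)$.

\begin{lemma}\label{Lem-Nearest}
A vector $\xi\in\HH$ at distance less than $1/\sqrt2$ from $\Sigma$ has a unique nearest point in $\Sigma$.
\end{lemma}

\begin{proof}
Take a singular value decomposition $\xi=\sum_n s_n\,e_n\otimes f_n$, with $(e_n)$ and $(f_n)$ orthonormal and $s_1\ge s_2\ge\dots\ge0$ (put $s_2=0$ if there is only one term). The nearest points of $\Sigma$ are those which maximize $\Rea\langle\xi,\cdot\rangle$. For unit vectors $x$ and $y$, the numbers $t_n=|\langle e_n,x\rangle\langle f_n,y\rangle|$ have sum at most $1$, so
$$
\Rea\langle\xi,x\otimes y\rangle\le\sum_n s_nt_n\le s_1 .
$$
Hence $e_1\otimes f_1$ is a nearest point. It follows that $(1-s_1)^2+s_2^2<1/2$, which rules out $s_1=s_2$. Equality throughout the display therefore forces $t_1=1$, and then $x\otimes y=e_1\otimes f_1$.
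\end{proof}

\begin{lemma}\label{Lem-Unitary}
Let $\Lambda$ be an ergodic group of automorphisms of $\N$, and let $w\in L_2(\N)$ be a unit vector with $\alpha(w)\in\UU(\N)\,w$ for all $\alpha\in\Lambda$. Then $w\in\UU(\N)$.
\end{lemma}

\begin{proof}
We have $\alpha(|w|)=|\alpha(w)|=|w|$ for $\alpha\in\Lambda$. The spectral projections of $|w|$ are thus fixed by $\Lambda$, so $|w|$ is a scalar, equal to $\|w\|_2=1$. Hence $w$ is an isometry in $\N$, and it is unitary because $\N$ is finite.
\end{proof}

\subsection{Property (T) for groups and factors}\label{SS:Kazhdan}

A discrete group $\Ga$ with Property (T) has a finite generating set $S$ and a constant $0<\eps\le1$ such that the following holds for $0<\eta\le1$ (see \cite[Proposition~1.1.9 and Theorem~1.3.1]{BHV}):
\begin{itemize}
\item[$(T_\Ga)$] in any unitary representation $\sigma$ of $\Ga$, a unit vector $v$ with $\|\sigma(s)v-v\|\le\eta\eps$ for all $s\in S$ lies within distance $\eta$ of an invariant vector.
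\end{itemize}

A Hilbert $\N$-bimodule is a Hilbert space with commuting normal left and right actions of $\N$, and a vector $v$ in it is central if $xv=vx$ for all $x\in\N$. If $\N$ has Property (T), there are a finite set $F\subset\N$ and a constant $0<\eps'\le1$ such that the following holds for $0<\eta\le1$ (see \cite[Proposition~1]{CoJo}; for a matrix algebra, average over a finite group of unitaries which spans it):
\begin{itemize}
\item[$(T_\N)$] in any Hilbert $\N$-bimodule, a unit vector $v$ with $\|xv-vx\|\le\eta\eps'$ for all $x\in F$ lies within distance $\eta$ of a central vector.
\end{itemize}
We are free to rescale the pair $(F,\eps')$, to enlarge $F$ and to decrease $\eps'$. So we assume that $F$ lies in the unit ball of $\N$ and contains $1$. When $\N\ne\CC$, we also assume that $F$ contains elements $x_0$, $y_0$ and $x_0y_0$ with $\|x_0y_0-y_0x_0\|_2>3\eps'$.

\begin{proposition}\label{Pro-Open}
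Let $\N$ have Property (T) and let $0<\eta\le1$. If $U\in G$ satisfies $\|U(x)-x\|_2\le\eta\eps'/9$ for all $x\in F$, then $U\in K$ and $\|j(U)-1\otimes1\|\le\eta$.
\end{proposition}

\begin{proof}
Put $t=\eta/9$ and write $U(x)=u\theta(x)$. Then $\|u-1\|_2\le t\eps'$, and so
$$
\|\theta(x)-x\|_2=\|U(x)-ux\|_2\le2t\eps'\le\eps'\qquad(x\in F).
$$
The map $\theta$ is an automorphism, for otherwise $\N\neq\CC$ and
$$
\|x_0y_0-y_0x_0\|_2\le\|x_0y_0-\theta(x_0y_0)\|_2+\|\theta(y_0)\theta(x_0)-y_0x_0\|_2\le3\eps'.
$$

Make $L_2(\N)$ a bimodule by $x\cdot v\cdot y=\theta(x)vy$. By $(T_\N)$, there is a central vector within distance $2t<1$ of $1$. Normalizing it gives a unit vector $w$ with $\|w-1\|_2\le4t$ and $\theta(x)w=wx$ for all $x\in\N$. For $v\in\UU(\N)$, we have $vwv^*=v\theta(v^*)w$. The inner automorphisms of a factor form an ergodic group, so $w$ is unitary by Lemma~\ref{Lem-Unitary}. Therefore $U=M_{uw,w^*}$ and
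$$
\|j(U)-1\otimes1\|\le\|u-1\|_2+2\|w-1\|_2\le9t=\eta.\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{Theo1}}\label{S:Proof}

Choose $(S,\eps)$ and $(F,\eps')$ as in Section~\ref{SS:Kazhdan}. For $0<\delta\le1$, let $\V_\delta$ be the set of all $\rho\in\Hom(\Ga,G)$ such that
$$
\|\rho(s)x-\pi(s)x\|_2\le\frac{\delta\eps\eps'}{18}\qquad\text{for all } s\in S \text{ and } x\in F.
$$
By \eqref{E:Holder}, this is a neighbourhood of $\pi$. It is therefore enough to prove the following.

\medskip\noindent
\textbf{Claim.} For every $\rho\in\V_\delta$, there are $a,b\in\UU(\N)$ with $\|a-1\|_2\le\delta$ and $\|b-1\|_2\le\delta$ such that $\rho(g)=M_{a,b}\,\pi(g)\,M_{a,b}^{-1}$ for all $g\in\Ga$.

\medskip\noindent
$\bullet$ \emph{First step: $\rho$ and $\pi$ agree modulo $K$.}
Let $s\in S$. Since $\rho(s)$ preserves $\|\cdot\|_2$, Proposition~\ref{Pro-Open} applies to $\rho(s)^{-1}\pi(s)$ with $\eta=\delta\eps/2$. Thus
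\begin{equation}\label{E:Close}
\rho(s)^{-1}\pi(s)\in K\qquad\text{and}\qquad\|j(\rho(s)^{-1}\pi(s))-1\otimes1\|\le\delta\eps/2 .
\end{equation}
As $K$ is normal and $S$ generates $\Ga$, the homomorphisms $\Ga\to G/K$ induced by $\rho$ and $\pi$ coincide. So, for each $g\in\Ga$, we can write $\rho(g)=M_{c_g,d_g}\pi(g)$ with $c_g,d_g\in\UU(\N)$.

\medskip\noindent
$\bullet$ \emph{Second step: a unitary representation of $\Ga$.}
For $g\in\Ga$, define unitary operators $A_g$ and $B_g$ on $L_2(\N)$ by
$$
A_gx=c_g\,\pi(g)^r(x),\qquad B_gx=\pi(g)^l(x)\,d_g,
$$
and a unitary operator $\sigma(g)$ on $\HH$ by
$$
\sigma(g)(x\otimes y)=
\begin{cases}
A_gx\otimes B_gy&\text{if } g\in\Ga^+,\\
A_gy\otimes B_gx&\text{otherwise.}
\end{cases}
$$
Clearly $\sigma(g)\Sigma=\Sigma$. Formula \eqref{E:Conj} shows that
\begin{equation}\label{E:Equiv}
\sigma(g)\,j(T)=j\bigl(\rho(g)\,T\,\pi(g)^{-1}\bigr)\qquad(g\in\Ga,\ T\in K).
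\end{equation}
Consequently $\sigma(g)\sigma(h)$ and $\sigma(gh)$ agree on $j(K)$, which spans a dense subspace. Hence $\sigma$ is a unitary representation of $\Ga$.

\medskip\noindent
$\bullet$ \emph{Third step: an invariant elementary tensor.}
By \eqref{E:Equiv} with $T$ the identity and by \eqref{E:Close}, we have
$$
\|\sigma(s)(1\otimes1)-1\otimes1\|=\|1\otimes1-\sigma(s^{-1})(1\otimes1)\|\le\delta\eps/2\qquad(s\in S).
$$
Now $(T_\Ga)$ gives an invariant vector $\xi$ with $\|\xi-1\otimes1\|\le\delta/2<1/\sqrt2$. By Lemma~\ref{Lem-Nearest}, it has a unique nearest point $a\otimes b$ in $\Sigma$, where $\|a\|_2=\|b\|_2=1$. Each $\sigma(g)$ fixes $\xi$ and preserves $\Sigma$, so it fixes $a\otimes b$.

Moreover $\|a\otimes b-1\otimes1\|\le2\|\xi-1\otimes1\|\le\delta$. Moving a scalar from $a$ to $b$, we may assume that $\tau(a)\ge0$, and the last estimate reads $\tau(a)\Rea\tau(b)\ge1-\delta^2/2$. Both factors then lie in $(0,1]$, so each is at least $1-\delta^2/2$. This means that $\|a-1\|_2\le\delta$ and $\|b-1\|_2\le\delta$.

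\medskip\noindent
$\bullet$ \emph{Fourth step: $a$ and $b$ are unitary.}
For $g\in\Ga^+$, the equality $A_ga\otimes B_gb=a\otimes b$ gives $A_ga=z_ga$ and $B_gb=\bar z_gb$ for a scalar $z_g$ of modulus $1$. In other words,
\begin{equation}\label{E:Eigen}
\pi^r(g)(a)=z_gc_g^*\,a\qquad\text{and}\qquad\pi^l(g)(b^*)=z_gd_g\,b^*.
\end{equation}
Since $\pi^r$ and $\pi^l$ are ergodic, Lemma~\ref{Lem-Unitary} shows that $a$ and $b^*$ are unitary. The invariant vector $a\otimes b$ is thus $j(M_{a,b})$. By \eqref{E:Equiv} and the injectivity of $j$,
$$
\rho(g)\,M_{a,b}\,\pi(g)^{-1}=M_{a,b}\qquad\text{for all } g\in\Ga.
$$
This proves the Claim and Theorem~\ref{Theo1}.\qed

\begin{remark}\label{Rem-Quant}
The bound $\delta\eps\eps'/18$ defining $\V_\delta$ is linear in each parameter, whether or not $\Ga=\Ga^+$. The corresponding bound in \cite[Section~3]{Bekka} is $\delta^2\eps^3\eps'/28672$.

The estimates are easily expressed in the $L_p$-norm. By \eqref{E:Holder}, a homomorphism $\rho$ belongs to $\V_\delta$ as soon as
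$$
\|\rho(s)x-\pi(s)x\|_p\le\tfrac12\,(\delta\eps\eps'/18)^2\qquad(s\in S,\ x\in F).
$$
The unitaries of the Claim satisfy $\|a-1\|_p^p\le2^{p-1}\|a-1\|_1\le2^{p-1}\delta$, and likewise for $b$. Hence $\|M_{a,b}(x)-x\|_p\le4\delta^{1/p}\|x\|_\infty$ for $x\in\N$, and the conjugating isometry tends to the identity in $G$ as $\delta\to0$.
\end{remark}

\section{On the ergodicity assumption in Theorem~\ref{Theo1}}\label{S:Comments}

The examples in \cite[Section~4]{Bekka} show that local rigidity can fail when one of the actions $\pi^l$, $\pi^r$ is trivial and the other is ergodic. So some assumption on both actions is required. Ergodicity, however, entered only in the fourth step above, and less is enough there.

\begin{proposition}
Theorem~\ref{Theo1} remains true if the fixed point algebras of $\pi^l$ and $\pi^r$ are only assumed to be finite dimensional.
\end{proposition}

\begin{proof}
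Choose $0<\delta<1$ such that every non-zero projection in either fixed point algebra has trace greater than $\delta^2$. Let $\rho\in\V_\delta$, and let $a\otimes b$ be the invariant tensor given by the first three steps. The relations \eqref{E:Eigen} still hold. They show that the projection $e$ onto the kernel of $a$ is fixed by $\pi^r$. As
$$
\tau(e)=\|(1-a)e\|_2^2\le\delta^2,
$$
we have $e=0$. In the same way, $b^*$ has trivial kernel.

Write $P(x)$ for the partial isometry in the polar decomposition of $x\in L_2(\N)$. Since $\N$ is finite, $P(a)$ and $P(b)$ are unitary. The map $P$ commutes with automorphisms, with anti-automorphisms, and with left and right multiplication by unitaries. It therefore commutes with $A_g$, with $B_g$ and with scalars of modulus $1$.

The invariance of $a\otimes b$ says that the pair $(A_ga,B_gb)$ for $g\in\Ga^+$, and the pair $(A_gb,B_ga)$ for $g\notin\Ga^+$, has the form $(za,\bar zb)$ with $|z|=1$. Applying $P$, we see that $P(a)\otimes P(b)$ is invariant too. By \eqref{E:Equiv}, the isometry $M_{P(a),P(b)}$ conjugates $\pi$ to $\rho$.
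\end{proof}

\end{document}
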